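\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[The $p$-Laplacian with non-constant magnetic fields]{Sharp-order lower bounds for the $p$-Laplacian with non-constant magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find, up to constants, the smallest possible spectral threshold of the planar magnetic $p$-Laplacian over all fields with $b\le B\le M$. It is of order $b^{p/2}$ for $p\ge2$, but for $1\le p<2$ it is smaller by the factor $(b/M)^{p(2-p)/(2p+4)}$. In particular, for $p<2$ no pointwise lower bound on the field produces a spectral gap. We also prove that every non-trivial field in a straight tube generates a Hardy inequality. In planar strips we determine the optimal decay of the weight, which changes at $p=3/2$. These results answer questions of Krej\v{c}i\v{r}\'ik and Sannipoli.
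\end{abstract}

\maketitle

\section{Introduction}

Let $A:\rr^2\to\rr^2$ be a smooth magnetic potential with field $B=\curl A=\partial_1A_2-\partial_2A_1$, and write $\nabla_A:=\nabla+iA$. A classical inequality, which can be found in the work of Avron, Herbst and Simon \cite{AHS}, states that
\begin{equation}\label{AHS}
\int_{\rr^2}|\nabla_Au|^2\,dx\ge\int_{\rr^2}B\,|u|^2\,dx,\qquad \forall u\in C_c^\infty(\rr^2).
\end{equation}
It has two well-known consequences. If $B\ge b>0$, the spectrum of the magnetic Laplacian lies above the Landau level $b$, however irregular $B$ may be. If $B(x)\to+\infty$ as $|x|\to\infty$, the spectrum is discrete, and one speaks of a \emph{magnetic bottle}. We investigate what remains of these facts when the exponent $2$ is replaced by $p$.

\subsection*{The magnetic $p$-Laplacian in the plane}
For $1\le p<\infty$ and a simply connected open set $S\subset\rr^2$, the spectral threshold is
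$$
\lambda_p(B;S):=\inf_{0\ne u\in C_c^\infty(S)}\frac{\int_S|\nabla_Au|^p\,dx}{\int_S|u|^p\,dx},\qquad \lambda_p(B):=\lambda_p(B;\rr^2).
$$
Test functions are complex-valued. By gauge invariance, $\lambda_p(B;S)$ depends only on the restriction of $B$ to $S$. We denote by $W_A^{1,p}(\rr^2)$ the completion of $C_c^\infty(\rr^2)$ in the norm $\|\nabla_Au\|_p+\|u\|_p$.

For a \emph{constant} field $B=b>0$, Krej\v{c}i\v{r}\'ik and Sannipoli \cite[Thm.~1.1 and Prop.~1.2]{KS} recently proved that
\begin{equation}\label{KS}
\lambda_p(b)\ge\Big(\frac{2b}{p}\Big)^{p/2}\quad(p\ge2),\qquad
\lambda_p(b)\le\Gamma\Big(1+\frac p2\Big)\Big(\frac{2b}{p}\Big)^{p/2}\quad(p\ge1).
\end{equation}
In \cite[Sec.~5]{KS} they ask whether the lower bound holds for non-constant fields, and whether it has a counterpart for $1\le p<2$.

The range $p\ge2$ is the easy one. The computation of \cite{KS} carries over to variable fields and gives the following.

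\begin{prop}\label{prop1}
Let $p\ge2$. If $B\ge b>0$, then $\lambda_p(B)\ge(2b/p)^{p/2}$. If $B(x)\to+\infty$ as $|x|\to\infty$, then $W_A^{1,p}(\rr^2)$ is compactly embedded in $L^p(\rr^2)$.
\end{prop}

For $p>2$ the literal analogue of \eqref{AHS} is false. On the other hand, a lower bound on the averages of $B$ is already enough for a gap.

\begin{prop}\label{prop2}
Let $p>2$.
\begin{enumerate}[(1)]
\item There is no $c>0$ such that $\int|\nabla_Au|^p\,dx\ge c\int B^{p/2}|u|^p\,dx$ for all smooth $B\ge0$ and all $u\in C_c^\infty(\rr^2)$.
\item There is $c_p>0$ such that $\lambda_p(B)\ge c_pR^{-p}$ whenever $B\ge0$ and $\int_QB\,dx\ge1$ for every square $Q$ of side $R$.
\end{enumerate}
\end{prop}

\subsection*{The magnetic $p$-Laplacian in tubes}
Let $1<p<\infty$ and $d\ge2$, and let $\omega\subset\rr^{d-1}$ be bounded, open and connected. We write $(t,y)$ for the points of the tube $\Omega:=\rr\times\omega$, and $\lambda_\omega$ for the first eigenvalue of the Dirichlet $p$-Laplacian in $\omega$. For a smooth potential $A:\Omega\to\rr^d$ we put
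$$
h_A[u]:=\int_\Omega|\nabla_Au|^p\,dx-\lambda_\omega\int_\Omega|u|^p\,dx,\qquad u\in C_c^\infty(\Omega).
$$
The functional $h_0$ is non-negative and \emph{critical}, that is, it satisfies no Hardy inequality \cite{BK}. For $p=2$, a local magnetic field restores a Hardy inequality with the weight $(1+t^2)^{-1}$; see Ekholm and Kova\v{r}\'ik \cite{EK} and Krej\v{c}i\v{r}\'ik and Raymond \cite{KR}. The nonlinear problem was proposed by Baldelli and Krej\v{c}i\v{r}\'ik \cite{BK}, and it is listed as open in \cite[Sec.~5]{KS}.

\subsection*{Main results}
For $1\le p<2$ and $0<b\le M$ we set
\begin{equation}\label{Lambda}
\Lambda_p(b,M):=b^{p/2}\Big(\frac bM\Big)^{\theta}=\Big(\frac{b^{4/(2-p)}}{M}\Big)^{\theta},\qquad \theta:=\frac{p(2-p)}{2(p+2)}.
\end{equation}

\begin{Th}\label{th1}
Let $1\le p<2$. There are constants $c,C>0$, depending only on $p$, such that for all $0<b\le M$
$$
c\,\Lambda_p(b,M)\le\inf\big\{\lambda_p(B):\ B\in C^\infty(\rr^2),\ b\le B\le M\big\}\le C\,\Lambda_p(b,M).
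$$
\end{Th}

For $p\ge2$ the same infimum is of order $b^{p/2}$, by Proposition \ref{prop1} and \eqref{KS}. Hence a bound in terms of $\inf B$ alone holds if and only if $p\ge2$, and Theorem \ref{th1} gives the exact order of the loss for $p<2$. Together with Proposition \ref{prop2}, it also shows that $p=2$ is the only exponent for which \eqref{AHS} holds with the weight $cB^{p/2}$. The choice $b=M$ gives the bound for constant fields requested in \cite{KS}.

Earlier $L^p$ estimates for variable fields, due to Shen \cite{Sh} and Ben Ali \cite{BA}, rely on reverse H\"older conditions combined with a bound on $\nabla B$. Theorem \ref{th1} requires no information on the derivatives of $B$.

The exponent $\theta$ has a simple origin. A thin flux tube carrying slightly less than one quantum $2\pi$ acts, after a singular gauge transformation, as a small \emph{negative} flux. A lattice of such tubes with spacing $L$ can therefore cancel the background field $b$ on average. The energy per unit area is about $(bL)^p$ for the remaining currents and $M^{(p-2)/2}L^{-2}$ for the cores of the tubes. Optimising in $L$ gives \eqref{Lambda}. The lower bound says that no other field does essentially better.

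Our second result concerns magnetic bottles. Let $b(x)$ and $M(x)$ be the minimum and the maximum of $B$ on the closed square of side $3$ centred at $x$. All squares have sides parallel to the axes.

\begin{Th}\label{th2}
Let $1\le p<2$.
\begin{enumerate}[(1)]
\item For every locally bounded $W:\rr^2\to\rr$ there is a smooth field $B\ge W$ with $\lambda_p(B)=0$.
\item If $B(x)\to+\infty$ and $M(x)=o\big(b(x)^{4/(2-p)}\big)$ as $|x|\to\infty$, then $W_A^{1,p}(\rr^2)$ is compactly embedded in $L^p(\rr^2)$.
\item Statement (2) is false if $o$ is replaced by $O$.
\end{enumerate}
\end{Th}

For $p=2$, fields that tend to infinity without confining were constructed by Dufresnoy \cite{Du} and Iwatsuka \cite{Iw}. Those examples need at least three dimensions, where the direction of the field can vary. Theorem \ref{th2} shows that for $p<2$ confinement already fails for positive fields in the plane.

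We now turn to tubes.

\begin{Th}\label{th3}
Let $1<p<\infty$, and assume that the field $dA$ does not vanish identically in $\Omega=\rr\times\omega$. Then there is $c=c(p,\omega,A)>0$ such that
\begin{equation}\label{hardy}
h_A[u]\ge c\int_\Omega\frac{|u|^p}{1+t^2}\,dx,\qquad\forall u\in C_c^\infty(\Omega).
\end{equation}
\end{Th}

No regularity of $\partial\omega$ and no decay of the field are assumed. For comparison, the nonlinear Hardy inequality of \cite[Thm.~3]{BK}, which is induced by twisting, provides a positive weight without a rate of decay.

The rate in \eqref{hardy} is the one known for $p=2$, but it is not always the best one. Define
$$
w_p(t):=\begin{cases}(1+|t|)^{-2}&\text{if }p>3/2,\\ (1+|t|)^{-2}\log(2+|t|)&\text{if }p=3/2,\\ (1+|t|)^{1-2p}&\text{if }1<p<3/2.\end{cases}
$$

\begin{Th}\label{th4}
Let $1<p<\infty$ and $\Omega=\rr\times(-1,1)$, and assume that $B=\curl A\not\equiv0$. Then there is $c=c(p,A)>0$ such that
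\begin{equation}\label{hardy2}
h_A[u]\ge c\int_\Omega w_p(t)\,|u|^p\,dx,\qquad\forall u\in C_c^\infty(\Omega).
\end{equation}
Suppose in addition that $B$ vanishes for large $t$. Then \eqref{hardy2} fails, for every $c>0$, if $w_p$ is replaced by a weight $W(t)\ge0$ with $W(t)/w_p(t)\to\infty$ as $t\to+\infty$.
\end{Th}

The slower decay for $p\le3/2$ comes from the centre line of the strip. There the transverse ground state $\phi$ has a critical point, and $|\phi'|^{p-2}$ is not integrable.

\begin{Rem}[Open problems]
The constants in Theorems \ref{th1}, \ref{th3} and \ref{th4} are not optimal. We do not know whether the infimum in Theorem \ref{th1}, divided by $\Lambda_p(b,M)$, converges as $M/b\to\infty$. We also leave open the optimal decay of the weight for $d\ge3$, which should depend on the critical set of the ground state of $\omega$.
\end{Rem}

\subsection*{Structure of the paper}
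Section \ref{sec2} fixes the notation and contains the short proofs of Propositions \ref{prop1} and \ref{prop2}. In Section \ref{sec3} we establish a lower and an upper bound on squares (Lemmas \ref{lower} and \ref{upper}) and deduce Theorems \ref{th1} and \ref{th2}. Section \ref{sec4} deals with tubes and contains the proofs of Theorems \ref{th3} and \ref{th4}.

\section{The case $p\ge2$}\label{sec2}

In this section and the next, $c$ and $C$ are positive constants depending only on $p$. We use the diamagnetic inequality $|\nabla|u||\le|\nabla_Au|$. For smooth $u$, on the open set $\{u\ne0\}$ we consider the vector field $j:=\operatorname{Im}(\nabla_Au/u)$. Locally $u=|u|e^{i\vartheta}$ and $j=\nabla\vartheta+A$, so that
\begin{equation}\label{polar}
\curl j=B,\qquad|\nabla_Au|^2=|\nabla|u||^2+|u|^2|j|^2.
\end{equation}
Integrating by parts, for every Lipschitz function $\zeta$ with compact support in $\{u\neq0\}$ we get
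\begin{equation}\label{parts}
\Big|\int B\,\zeta\,dx\Big|\le\int|j|\,|\nabla\zeta|\,dx.
\end{equation}
We also use scaling. Replacing $u(x)$ and $A(x)$ by $u(sx)$ and $sA(sx)$ turns the field into $s^2B(sx)$ and multiplies the Rayleigh quotient by $s^p$. Accordingly, $\Lambda_p(s^2b,s^2M)=s^p\Lambda_p(b,M)$.

\begin{proof}[\bf Proof of Proposition \ref{prop1}]
We follow \cite[Sec.~3]{KS}, with a truncation in place of the regularisation used there. Let $u\in C_c^\infty(\rr^2)$ and take $\zeta=(|u|-\eps)_+^p$ in \eqref{parts}. By \eqref{polar},
$$
|j|\,|\nabla\zeta|\le p|u|^{p-1}|j|\,|\nabla|u||\le\frac p2\,|u|^{p-2}|\nabla_Au|^2.
$$
Letting $\eps\searrow0$ and applying H\"older's inequality, we obtain
$$
\int_{\rr^2}B|u|^p\,dx\le\frac p2\,\|u\|_p^{p-2}\|\nabla_Au\|_p^2.
$$
The first claim follows at once. If $B\to+\infty$, then $B$ is bounded below, and the same inequality shows that the $L^p$ tails of a bounded subset of $W^{1,p}_A(\rr^2)$ are uniformly small. Since $A$ is locally bounded, Rellich's theorem gives compactness.
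\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop2}]
(1) Let $B_0\ge0$ be a non-zero radial function in $C_c^\infty(\rr^2)$. Its rotationally symmetric potential $A_0$ is $O(|x|^{-1})$ at infinity, so $A_0\in L^p(\rr^2)$. Take $A=\eps A_0$ and $u=\chi(x/R)$, where $0\le\chi\le1$ is a cut-off equal to $1$ near the origin. Since $p>2$, we have $\|\nabla u\|_p\to0$ as $R\to\infty$. The inequality would therefore give $\eps^p\|A_0\|_p^p\ge c\,\eps^{p/2}\int B_0^{p/2}dx$, which is false for small $\eps$.

(2) By scaling we may take $R=1$. Let $Q$ be a square of side $3$. Normalise $u$ so that $|u|^p$ has mean $1$ on $Q$, and put $E:=\int_Q|\nabla_Au|^p\,dx$. By Morrey's inequality, the oscillation of $|u|$ on $Q$ is at most $CE^{1/p}$. So either $E\ge c$, or $|u|\ge1/2$ on $Q$.

In the second case we apply \eqref{parts} with $\zeta\ge0$ supported inside $Q$, equal to $1$ on the central unit square, and with $|\nabla\zeta|\le2$. This gives $1\le4\int_Q|\nabla_Au|\,dx\le CE^{1/p}$. Thus $E\ge c$ in both cases, and we sum over a tiling of the plane.
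\end{proof}

\section{The case $1\le p<2$}\label{sec3}

\subsection{Preliminary lemmas}
The first lemma is a lower bound on squares, with no boundary condition. Its proof restricts $u$ to a well-chosen grid and examines the winding numbers on the cells. This device is familiar from the theory of Sobolev maps and Ginzburg--Landau vortices, see e.g.\ \cite{Be,ABO}.

\begin{lema}\label{lower}
Let $1\le p<2$ and $0<b\le M$. There is a length $L\le2b^{-1/2}$, depending only on $p$, $b$ and $M$, with the following property. If $Q$ is a closed square of side $L$ on which $b\le B\le M$, then
$$
\int_Q|\nabla_Au|^p\,dx\ge c\,\Lambda_p(b,M)\int_Q|u|^p\,dx,\qquad\forall u\in C^\infty(Q).
$$
\end{lema}

\begin{proof}
By scaling we may assume $M=1$, so that $b\le1$ and $\Lambda_p(b,1)=b^{2p/(p+2)}$. Let $Q=[0,n]^2$, where $n\ge2$ is an integer to be chosen at the end. Normalise $u$ by $\int_Q|u|^p\,dx=n^2$, and put $\rho:=|u|$ and $E:=\int_Q|\nabla_Au|^p\,dx$. We claim that
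\begin{equation}\label{claim}
E\ge\min\big\{\eps_0,\ 32^{-p}\,b^p\,n^{p+2}\big\},
\end{equation}
where $\eps_0>0$ depends only on $p$. We assume $E\le\eps_0$ and proceed in four steps.

\medskip
\textit{Step 1. Choice of a grid.}
By Fubini's theorem there is $s_2\in[0,1]$ such that
$$
\sum_{k=0}^{n-1}\int_0^n|\nabla_Au|^p(x_1,s_2+k)\,dx_1\le E.
$$
We choose $s_1$ in the same way for vertical lines. The points $(s_1+l,s_2+k)$ with $0\le l,k\le n-1$ are the vertices of $(n-1)^2$ unit squares contained in $Q$, which we call cells. Let $\mathcal G$ be the union of their edges. The length of $\mathcal G$ is at most $2n^2$, and $\int_{\mathcal G}|\nabla_Au|^p\,ds\le2E$. By H\"older's inequality, for every edge $e$,
\begin{equation}\label{edges}
\int_e|\nabla_Au|\,ds\le(2E)^{1/p},\qquad\int_{\mathcal G}|\nabla_Au|\,ds\le2E^{1/p}n^{2-2/p}.
\end{equation}

\textit{Step 2. The modulus is close to $1$ on the grid.}
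Let $\rho_Q$ be the mean of $\rho$ on $Q$, and let $p^*:=2p/(2-p)$. The Sobolev--Poincar\'e inequality on a square is scale invariant. Hence
$$
\|\rho-\rho_Q\|_{L^{p^*}(Q)}\le C\|\nabla\rho\|_{L^p(Q)}\le CE^{1/p},
$$
with $C$ independent of $n$. Since $|Q|\ge1$ and $\rho^p$ has mean $1$, this implies $|\rho_Q-1|\le CE^{1/p}$. It also implies $|\rho_P-\rho_Q|\le CE^{1/p}$ for the mean $\rho_P$ of $\rho$ on any cell $P$.

If $e$ is an edge of $P$, the trace inequality on the unit square gives
$$
\int_e|\rho-\rho_P|\,ds\le C\int_P|\nabla\rho|\,dx\le CE^{1/p}.
$$
By \eqref{edges}, the oscillation of $\rho$ on $e$ is at most $(2E)^{1/p}$. Altogether, $|\rho-1|\le CE^{1/p}$ on $\mathcal G$. For small $\eps_0$ we get $\rho\ge1/2$ on $\mathcal G$, and therefore
\begin{equation}\label{jgrid}
|j|\le2|\nabla_Au|\quad\text{on }\mathcal G.
\end{equation}

\textit{Step 3. All winding numbers vanish.}
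Let $d_P\in\zz$ be the winding number of $u$ along $\partial P$, and let $\tau$ be the positively oriented unit tangent. Stokes' theorem, applied to $A$, yields
$$
\int_{\partial P}j\cdot\tau\,ds=\int_PB\,dx+2\pi d_P.
$$
By \eqref{edges} and \eqref{jgrid}, the left-hand side is at most $8(2E)^{1/p}$ in modulus, which is at most $1$ for small $\eps_0$. Moreover $0\le\int_PB\,dx\le1$, because $M=1$. Hence $d_P=0$, and
\begin{equation}\label{cell}
\int_{\partial P}j\cdot\tau\,ds\ge b\qquad\text{for every cell }P.
\end{equation}

\textit{Step 4. Summation.}
For $0\le k<(n-1)/2$, let $S_k$ be the square of side $n-1-2k$ obtained by removing $k$ outer layers of cells. We add \eqref{cell} over the cells of $S_k$. The interior edges cancel, and we get $\int_{\partial S_k}|j|\,ds\ge b(n-1-2k)^2$. The curves $\partial S_k$ are disjoint subsets of $\mathcal G$, and
$$
\sum_{0\le k<(n-1)/2}(n-1-2k)^2=\frac{(n-1)n(n+1)}6\ge\frac{n^3}8.
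$$
By \eqref{edges} and \eqref{jgrid} it follows that $bn^3/8\le4E^{1/p}n^{2-2/p}$. This proves \eqref{claim}.

\medskip
Finally, let $\sigma:=b^{-p/(p+2)}\ge1$ and $L:=n:=\lfloor\sigma\rfloor+1$. Then $n\ge2$ and $\sigma\le n\le2\sigma\le2b^{-1/2}$. Since $\sigma^{-2}=(b\sigma)^p=b^{2p/(p+2)}$, inequality \eqref{claim} gives $E/n^2\ge c\,b^{2p/(p+2)}$.
\end{proof}

The second lemma constructs the screening fields described in the introduction.

\begin{lema}\label{upper}
Let $1\le p<2$. There is $\beta_0=\beta_0(p)\in(0,1)$ such that, whenever $0<b\le\beta_0M$, there is a smooth periodic field $B$ with $b\le B\le M$ and
$$
\lambda_p(B;S)\le C\big(R^{-p}+\Lambda_p(b,M)\big)
$$
for every open square $S$ of side $R\ge b^{-1/2}$.
\end{lema}

\begin{proof}
Again let $M=1$. Put $L:=b^{-p/(p+2)}$ and $Z:=L\zz^2$. We choose $\beta_0\le1/2$ so small that $L\ge7$. Note that $L\le b^{-1/2}\le R$, and in particular $bL^2\le1$.

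Fix a smooth radial function $\psi$ supported in $\{|x|\le3\}$, with $0\le\psi\le1/(4\pi)$ and $\int\psi\,dx=1$. Define
$$
B(x):=b+(2\pi-bL^2)\sum_{z\in Z}\psi(x-z).
$$
The terms of the sum have disjoint supports, so $b\le B\le1$.

We next construct a periodic vector field $J$ with
\begin{equation}\label{curlJ}
\curl J=B-2\pi\sum_{z\in Z}\delta_z.
\end{equation}
Write $x^\perp:=(-x_2,x_1)$, $\nabla^\perp:=(-\partial_2,\partial_1)$ and $m(r):=\int_{|x|<r}\psi\,dx$. Let $G$ be a $\zz^2$-periodic solution of $\Delta G=1-\sum_{k\in\zz^2}\delta_k$. Its singularities are logarithmic, so $\nabla G\in L^p_{\rm loc}$, as $p<2$. Set $J:=J_1+J_2$, where
$$
J_1(x):=-\sum_{z\in Z}\big(1-m(|x-z|)\big)\frac{(x-z)^\perp}{|x-z|^2},\qquad J_2:=\psi*\big(bL\,(\nabla^\perp G)(\cdot/L)\big).
$$
Then
$$
\curl J_1=2\pi\sum_{z\in Z}\big(\psi(\cdot-z)-\delta_z\big),\qquad\curl J_2=b-bL^2\sum_{z\in Z}\psi(\cdot-z),
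$$
which gives \eqref{curlJ}. Denote by $\langle\cdot\rangle$ the mean over a period cell. Each term of $J_1$ is supported in $\{|x-z|\le3\}$ and bounded by $|x-z|^{-1}$. Convolution with $\psi$ does not increase $\langle|\cdot|^p\rangle$. Hence
\begin{equation}\label{meanJ}
\langle|J|^p\rangle\le C\big(L^{-2}+(bL)^p\big)=2C\,b^{2p/(p+2)}.
\end{equation}

Let $A$ be a smooth potential of $B$. By \eqref{curlJ}, the field $J-A$ is smooth and curl-free in $\rr^2\setminus Z$, and its circulations belong to $2\pi\zz$. Therefore $v:=\exp\big(i\int(J-A)\cdot dx\big)$ is a well-defined smooth function on $\rr^2\setminus Z$, with $|v|=1$ and $\nabla_Av=iJv$. Since $v$ is bounded and $J\in L^p_{\rm loc}$, we have $v\in W^{1,p}_{\rm loc}(\rr^2)$.

Take $\chi\in C_c^\infty(S)$ with $0\le\chi\le1$ and $|\nabla\chi|\le C/R$, equal to $1$ on the concentric square of side $R/2$. By density, $\chi v$ is an admissible trial function. The square $S$ is covered by at most $9R^2/L^2$ period cells, so
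$$
\int_S|\nabla_A(\chi v)|^p\,dx\le CR^2\big(R^{-p}+\langle|J|^p\rangle\big),\qquad\int_S|\chi v|^p\,dx\ge\frac{R^2}4.
$$
The lemma now follows from \eqref{meanJ}.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
For the lower bound, we tile the plane by squares of side $L$ and add the inequalities of Lemma \ref{lower}.

For the upper bound, if $b\le\beta_0M$ we let $R\to\infty$ in Lemma \ref{upper}. If $b>\beta_0M$ we take the constant field $b$. By \eqref{KS}, $\lambda_p(b)\le Cb^{p/2}\le C\beta_0^{-\theta}\Lambda_p(b,M)$. \qed

\subsection{Proof of Theorem \ref{th2}}
Parts (1) and (3) use the same gluing. Let $B_0$ be a smooth field. Let $S_k$ be a locally finite sequence of open squares of sides $R_k\ge1$, whose concentric doubles $2S_k$ are disjoint. Choose numbers $b_k\ge\max\{1,\sup_{2S_k}B_0\}$ and $M_k\ge b_k/\beta_0$, and let $B_k$ be the corresponding field of Lemma \ref{upper}. Take $\chi_k\in C_c^\infty(2S_k)$ with $0\le\chi_k\le1$ and $\chi_k=1$ on $S_k$. The field
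$$
B:=B_0+\sum_k\chi_k(B_k-B_0)
$$
is smooth and satisfies $B\ge B_0$. It equals $B_k$ on $S_k$, so
\begin{equation}\label{glue}
\lambda_p(B;S_k)\le C\big(R_k^{-p}+\Lambda_p(b_k,M_k)\big).
\end{equation}

(1) Take a smooth $B_0\ge W$ and $R_k=k$. Choose $M_k$ so large that $\Lambda_p(b_k,M_k)\le1/k$. Then \eqref{glue} gives $\lambda_p(B)=0$.

(2) Let $Q_x$ be the unit square centred at $x\in\zz^2$, and let $|x|$ be so large that $b(x)\ge4$. We apply Lemma \ref{lower} with $b=b(x)$ and $M=M(x)$, so that $L\le1$. We can cover $Q_x$ by non-overlapping squares of side $L$ contained in $3Q_x$. Thus
$$
c\,\Lambda_p\big(b(x),M(x)\big)\int_{Q_x}|u|^p\le\int_{3Q_x}|\nabla_Au|^p.
$$
By \eqref{Lambda} and the hypothesis, $\Lambda_p(b(x),M(x))\to\infty$. The squares $3Q_x$ have bounded overlap. Summing over large $x\in\zz^2$, we see that bounded subsets of $W_A^{1,p}(\rr^2)$ have uniformly small $L^p$ tails. Compactness follows from Rellich's theorem.

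(3) Take $B_0=(1+|x|^2)^{1/2}$, and let $S_k$ be the unit square centred at $(10k,0)$. Put $b_k=10k+3$ and $M_k=b_k^{4/(2-p)}$. We keep only those $k$ for which $M_k\ge b_k/\beta_0$, which includes all large $k$. Then $B\to+\infty$ and $M(x)\le Cb(x)^{4/(2-p)}$.

On the other hand, $\Lambda_p(b_k,M_k)=1$. By \eqref{glue} there are functions $u_k\in C_c^\infty(S_k)$ with $\|u_k\|_p=1$ and $\|\nabla_Au_k\|_p\le C$. Their supports are disjoint, so no subsequence converges in $L^p(\rr^2)$. \qed

\section{Magnetic fields in tubes}\label{sec4}

In this section $1<p<\infty$ and $p':=p/(p-1)$. Constants may depend on $p$, $\omega$ and $A$, and $f\asymp g$ means $cg\le f\le Cg$.

We use the following standard facts \cite{Li,To}. The eigenvalue $\lambda_\omega$ is simple, and it has a positive eigenfunction $\phi\in W_0^{1,p}(\omega)\cap C^1(\omega)$. The eigenvalue equation shows that the continuous vector field $X:=-\phi^{1-p}|\nabla\phi|^{p-2}\nabla\phi$ satisfies
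\begin{equation}\label{ric}
\dv X=\lambda_\omega+(p-1)|X|^{p'}
\end{equation}
in the sense of distributions.

\subsection{Preliminary lemmas}
We start with the vector field form of Picone's identity (cf.\ \cite{AH}). For a real vector field $V$ put
$$
\mathcal R_V(u):=|\nabla_Au|^p+p|u|^{p-1}V\cdot\nabla|u|+(p-1)|V|^{p'}|u|^p.
$$
By the diamagnetic inequality and Young's inequality, $\mathcal R_V(u)\ge0$. Equality holds only where
\begin{equation}\label{equality}
|\nabla_Au|=|\nabla|u||\qquad\text{and}\qquad\nabla|u|=-|u|\,|V|^{p'-2}V.
\end{equation}

\begin{lema}\label{picone}
Let $Y$ be a bounded measurable function on $\Omega$ which is Lipschitz in $t$, uniformly in $y$. Set
$$
W_Y:=\partial_tY-(p-1)\Big[\big(|X|^2+Y^2\big)^{p'/2}-|X|^{p'}\Big].
$$
Then, for all $u\in C_c^\infty(\Omega)$,
$$
h_A[u]=\int_\Omega W_Y|u|^p\,dx+\int_\Omega\mathcal R_{(Y,X)}(u)\,dx\ge\int_\Omega W_Y|u|^p\,dx.
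$$
\end{lema}

\begin{proof}
Let $V=(Y,X)$. By \eqref{ric} we have $\dv V-(p-1)|V|^{p'}=\lambda_\omega+W_Y$. We multiply by $|u|^p\in C^1_c(\Omega)$ and integrate by parts.
\end{proof}

The field enters only through the next lemma. Keeping the convexity remainder of a magnetic $p$-energy, and detecting the field by compactness on a bounded set, are techniques used in the whole space by Cazacu, Krej\v{c}i\v{r}\'ik, Lam and Laptev \cite[Sec.~3]{CKLL}. Here we apply the compactness argument to the remainder itself, which allows all $p>1$.

\begin{lema}\label{local}
Assume $dA\not\equiv0$. For every compact set $F\subset\Omega$ there is $c>0$ such that $h_A[u]\ge c\int_F|u|^p\,dx$ for all $u\in C_c^\infty(\Omega)$.
\end{lema}

\begin{proof}
Choose a connected Lipschitz open set $U\Subset\Omega$ which contains $F$ and a point where $dA\ne0$. Let $\mathcal R:=\mathcal R_{(0,X)}$. Lemma \ref{picone} with $Y=0$ gives $h_A[u]\ge\int_U\mathcal R(u)\,dx$.

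If the claim fails, there are functions $u_n$ with $\|u_n\|_{L^p(U)}=1$ and $\int_U\mathcal R(u_n)\,dx\to0$. Both $A$ and $X$ are bounded on $U$, and there $\mathcal R(u)\ge\frac12|\nabla_Au|^p-C|u|^p$. Hence a subsequence converges to some $u$, weakly in $W^{1,p}(U)$ and strongly in $L^p(U)$.

We have $|u|^{p-1}\nabla|u|=\operatorname{Re}(|u|^{p-2}\bar u\,\nabla u)$, and $|u_n|^{p-2}\bar u_n$ converges strongly in $L^{p'}(U)$. So the integrals of the last two terms of $\mathcal R(u_n)$ converge, while the integral of the first is weakly lower semicontinuous. It follows that $\mathcal R(u)=0$ a.e.\ in $U$.

The second relation in \eqref{equality} now reads $\nabla|u|=|u|\nabla\phi/\phi$. Thus $|u|$ is a positive multiple of $\phi$ on $U$. The first relation shows that $v:=u/|u|$ satisfies $\nabla v=-iAv$. By bootstrapping, $v$ is smooth, and the symmetry of its second derivatives gives $dA=0$ in $U$. This is a contradiction.
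\end{proof}

The last lemma spreads a weight from a part of the cross-section to all of it. Let $D(f):=\int_\omega(|\nabla f|^p-\lambda_\omega|f|^p)\,dy\ge0$. Applying the diamagnetic inequality and dropping the derivative in $t$, we have
\begin{equation}\label{slices}
h_A[u]\ge\int_\rr D\big(|u(t,\cdot)|\big)\,dt.
\end{equation}

\begin{lema}\label{slice}
Let $K\subset\omega$ be a closed ball. There is $c>0$ such that, for all non-negative $f\in W_0^{1,p}(\omega)$,
\begin{equation}\label{slice1}
D(f)+\int_Kf^p\,dy\ge c\int_\omega f^p\,dy.
\end{equation}
If $\omega$ is an interval, then also
\begin{equation}\label{slice2}
D(f)+f(y_0)^p\ge c\int_\omega f^p\,dy,\qquad\forall y_0\in K.
\end{equation}
\end{lema}

\begin{proof}
Suppose that $\|f_n\|_p=1$ and $D(f_n)\to0$. Then $(f_n)$ is bounded in $W_0^{1,p}(\omega)$. A subsequence converges in $L^p(\omega)$ to a non-negative normalised minimiser, that is, to $\phi/\|\phi\|_p$. On an interval the convergence is uniform. Since $\min_K\phi>0$, neither $\int_Kf_n^p\,dy$ nor, on an interval, $\min_Kf_n$ can tend to zero.
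\end{proof}

\subsection{Proof of Theorem \ref{th3}}
Choose a closed ball $K\subset\omega$ on which $\nabla\phi\ne0$. On $K$, the function $|X|$ lies between two positive constants. For $0<\eps\le1$ we take
$$
Y(t,y):=-\frac{\eps\,t}{1+t^2}\,\mathbf 1_K(y).
$$
On $\rr\times K$ the square bracket in $W_Y$ is at most $CY^2\le C\eps^2/(1+t^2)$. For $|t|\ge2$ and $y\in K$,
$$
\partial_tY=\eps\,\frac{t^2-1}{(1+t^2)^2}\ge\frac{3\eps}{5(1+t^2)}.
$$
We fix $\eps$ small. Then $W_Y\ge c(1+t^2)^{-1}\mathbf 1_K$ for $|t|\ge2$, and $W_Y\ge-C\mathbf 1_K$ for $|t|\le2$. We combine Lemma \ref{picone} with Lemma \ref{local}, applied to $F=[-2,2]\times K$, and obtain
\begin{equation}\label{onK}
\int_{\rr\times K}\frac{|u|^p}{1+t^2}\,dx\le C\,h_A[u].
\end{equation}

Now apply \eqref{slice1} to $f=|u(t,\cdot)|$, multiply by $(1+t^2)^{-1}\le1$ and integrate in $t$. By \eqref{slices} and \eqref{onK},
$$
c\int_\Omega\frac{|u|^p}{1+t^2}\,dx\le\int_\rr D\big(|u(t,\cdot)|\big)\,dt+\int_{\rr\times K}\frac{|u|^p}{1+t^2}\,dx\le C\,h_A[u].
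$$
This is \eqref{hardy}. \qed

\subsection{Proof of Theorem \ref{th4}}
Here $\omega=(-1,1)$, and we let $K:=[-\frac12,\frac12]$. The function $\phi$ is even, and $|\phi'(y)|^{p-1}=\lambda_\omega\int_0^{|y|}\phi^{p-1}$. Hence
\begin{equation}\label{phi}
|\phi'(y)|\asymp|y|^{1/(p-1)}\ \text{ on }\omega,\qquad|X(y)|\asymp|y|\ \text{ on }K.
\end{equation}
We shall use the elementary inequality
\begin{equation}\label{elem}
(\alpha^2+\beta^2)^{q/2}-\beta^q\le C_q\,\alpha^2(\alpha+\beta)^{q-2},\qquad\alpha>0,\ \beta\ge0,\ q>1,
\end{equation}
which is checked separately for $\alpha\le\beta$ and for $\alpha\ge\beta$.

For $1<p\le2$ and $|t|\ge1$ we put
$$
\delta(t,y):=|t|^{1-p}+|y|,\qquad g(t,y):=t^{-2}\,\delta(t,y)^{2-p'}.
$$
Note that $p'>3$ exactly when $p<3/2$, and that $(1-p)(3-p')=3-2p$. A direct integration therefore gives
\begin{equation}\label{intg}
\int_Kg(t,y)\,dy\asymp\int_\omega g(t,y)\,dy\asymp w_p(t),\qquad|t|\ge1.
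\end{equation}

\medskip
\textit{Step 1. The inequality.}
For $p>3/2$, inequality \eqref{hardy2} is Theorem \ref{th3}. Let $p\le3/2$ and $0<\eps\le1$. We set $Y=0$ for $y\notin K$, and for $y\in K$
$$
Y(t,y):=\begin{cases}-\eps\,t^{-1}\delta(t,y)^{2-p'}&\text{if }|t|\ge1,\\ -\eps\,t\,(1+|y|)^{2-p'}&\text{if }|t|\le1.\end{cases}
$$
Let $|t|>1$ and $y\in K$. Since $(p'-2)(p-1)=2-p$, we have
$$
\partial_tY=\eps g\,\Big(1-(2-p)\frac{|t|^{1-p}}\delta\Big)\in\big[\eps(p-1)g,\ \eps g\big].
$$
From $\delta^{p'-1}\ge|t|^{-1}$ we get $|Y|\le\delta$. Also $g\le|t|^{-p}\le1$, so $Y$ is admissible in Lemma \ref{picone}. By \eqref{phi}, $|X|\le C\delta$. As $p'\ge2$, inequality \eqref{elem} yields
$$
\big(|X|^2+Y^2\big)^{p'/2}-|X|^{p'}\le CY^2\delta^{p'-2}=C\eps^2g.
$$
We fix $\eps$ small. Then $W_Y\ge cg\mathbf 1_K$ for $|t|>1$, and $W_Y\ge-C\mathbf 1_K$ for $|t|<1$. Lemmas \ref{picone} and \ref{local} give
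\begin{equation}\label{gK}
\int_{|t|>1}\int_Kg\,|u|^p\,dy\,dt\le C\,h_A[u].
\end{equation}

Next we apply \eqref{slice2} to $f=|u(t,\cdot)|$, multiply by $g(t,y_0)$ and integrate over $y_0\in K$. By \eqref{intg} and the boundedness of $w_p$,
$$
c\,w_p(t)\int_\omega|u(t,y)|^p\,dy\le D\big(|u(t,\cdot)|\big)+\int_Kg(t,y)\,|u(t,y)|^p\,dy.
$$
We integrate over $|t|>1$ and use \eqref{slices} and \eqref{gK}. The region $|t|\le1$ is covered by Theorem \ref{th3}. This proves \eqref{hardy2}.

\medskip
\textit{Step 2. Optimality.}
Suppose that $B=0$ for $t>T$, and that $h_A[u]\ge c\int_\Omega W|u|^p\,dx$ for all test functions. The half-strip $\{t>T\}$ is simply connected, so we may assume $A=0$ there, after a gauge transformation. By density and Fatou's lemma, the inequality then holds for
$$
u_R(t,y):=\eta(t)\phi(y),\qquad\eta(t):=\Big(1-\frac{|t-2R|}R\Big)_+,\qquad R>\max\{T,1\}.
$$
For $t\in(R,3R)$ put $\alpha:=|\partial_tu_R|=\phi/R$ and $\beta:=|\partial_yu_R|=\eta|\phi'|$. Since $D(\phi)=0$, inequality \eqref{elem} gives
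$$
h_0[u_R]=\int_R^{3R}\!\!\int_\omega\big[(\alpha^2+\beta^2)^{p/2}-\beta^p\big]\,dy\,dt\le\frac C{R^2}\int_R^{3R}\!\!\int_\omega(\alpha+\beta)^{p-2}\,dy\,dt.
$$
If $p\ge2$, the right-hand side is at most $C/R\le CR\,w_p(R)$.

If $p<2$, then \eqref{phi} and the positivity of $\phi$ on $K$ imply
$$
\alpha+\beta\ge c\,\eta\,\big(R^{-1}+|y|^{1/(p-1)}\big)\ge c\,\eta\,\delta(R,y)^{1/(p-1)}.
$$
Moreover $\int_R^{3R}\eta^{p-2}\,dt=2R/(p-1)$ and $(p-2)/(p-1)=2-p'$. By \eqref{intg},
$$
h_0[u_R]\le CR\int_\omega g(R,y)\,dy\le CR\,w_p(R).
$$

On the other hand, $\int_\Omega W|u_R|^p\,dx\ge cR\inf_{[R,3R]}W$. Thus for every $p>1$ we have $\inf_{[R,3R]}W\le Cw_p(R)$ for all large $R$. Since $w_p\asymp w_p(R)$ on $[R,3R]$, the ratio $W/w_p$ cannot tend to infinity. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ABO} G.~Alberti, S.~Baldo and G.~Orlandi, \emph{Variational convergence for functionals of Ginzburg--Landau type}, Indiana Univ. Math. J. \textbf{54} (2005), 1411--1472.

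\bibitem{AH} W.~Allegretto and Y.~X.~Huang, \emph{A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. \textbf{32} (1998), 819--830.

\bibitem{AHS} J.~Avron, I.~Herbst and B.~Simon, \emph{Schr\"odinger operators with magnetic fields. I. General interactions}, Duke Math. J. \textbf{45} (1978), 847--883.

\bibitem{BK} L.~Baldelli and D.~Krej\v{c}i\v{r}\'ik, \emph{Curved nonlinear waveguides}, arXiv:2312.10357.

\bibitem{BA} B.~Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for magnetic Schr\"odinger operators I, II}, arXiv:0905.0264 and arXiv:0905.0265.

\bibitem{Be} F.~Bethuel, \emph{The approximation problem for Sobolev maps between two manifolds}, Acta Math. \textbf{167} (1991), 153--206.

\bibitem{CKLL} C.~Cazacu, D.~Krej\v{c}i\v{r}\'ik, N.~Lam and A.~Laptev, \emph{Hardy inequalities for magnetic $p$-Laplacians}, Nonlinearity \textbf{37} (2024), 035004; arXiv:2201.02482.

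\bibitem{Du} A.~Dufresnoy, \emph{Un exemple de champ magn\'etique dans $\rr^\nu$}, Duke Math. J. \textbf{50} (1983), 729--734.

\bibitem{EK} T.~Ekholm and H.~Kova\v{r}\'ik, \emph{Stability of the magnetic Schr\"odinger operator in a waveguide}, Comm. Partial Differential Equations \textbf{30} (2005), 539--565.

\bibitem{Iw} A.~Iwatsuka, \emph{Magnetic Schr\"odinger operators with compact resolvent}, J. Math. Kyoto Univ. \textbf{26} (1986), 357--374.

\bibitem{KR} D.~Krej\v{c}i\v{r}\'ik and N.~Raymond, \emph{Magnetic effects in curved quantum waveguides}, Ann. Henri Poincar\'e \textbf{15} (2014), 1993--2024.

\bibitem{KS} D.~Krej\v{c}i\v{r}\'ik and R.~Sannipoli, \emph{Spectral geometry of the magnetic $p$-Laplacian}, arXiv:2609.37313.

\bibitem{Li} P.~Lindqvist, \emph{On the equation $\dv(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$}, Proc. Amer. Math. Soc. \textbf{109} (1990), 157--164; addendum, ibid. \textbf{116} (1992), 583--584.

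\bibitem{Sh} Z.~Shen, \emph{Estimates in $L^p$ for magnetic Schr\"odinger operators}, Indiana Univ. Math. J. \textbf{45} (1996), 817--841.

\bibitem{To} P.~Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\end{thebibliography}
}

\end{document}
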